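\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\given}{\,|\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Distributed function estimation: an elementary proof\\ of the threshold for adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Szab\'o and van Zanten determined when a distributed estimator of a smooth function can adapt
to the unknown regularity in both its risk and its communication cost. For the $L_2$-risk this is
possible up to a threshold regularity that depends on the number of machines, and for the
$L_\infty$-risk it is impossible. We give a short, self-contained proof of these results. Both
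negative statements follow from one inequality for variable-length messages. The positive
statement is proved for an estimator that simply averages the messages, with zeros in place of
whatever was not sent.
\end{abstract}

\section{Introduction}

When data are spread over many machines, a statistical method is judged by the number of bits it
transmits as well as by its accuracy. The trade-off between the two is by now well understood in
many parametric models, see for instance \cite{zhang,braverman,han,barnes,acharya}. In function
estimation it depends on the regularity $s$ of the signal. If $m$ machines share a total sample
size $n$, then attaining the usual rate $n^{-s/(1+2s)}$ costs about $n^{1/(1+2s)}$ bits per
machine \cite{zhu,svz20}. As $s$ is typically unknown, each machine has to decide from its own
data how long its message should be.

Szab\'o and van Zanten \cite{svz} found out when this can be done. For $m=n^p$ with
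$p\in(0,1/2)$, and regularities $0<s_1<s_2$, their answer is as follows.
\begin{itemize}
\item If $s_2<1/(4p)-1/2$, a single method attains the optimal $L_2$-rate and, up to a
logarithm, the minimal expected communication for every $s\in[s_1,s_2]$.
\item If $s_1>1/(4p)-1/2$, no method does so for both $s=s_1$ and $s=s_2$, even when small
polynomial losses are tolerated.
\item For the $L_\infty$-risk, the negative statement holds for all $s_1<s_2$.
\end{itemize}
Their lower bounds combine a testing argument, a version of Fano's inequality, a source coding
bound, and a strong data processing inequality with truncated likelihood ratios. Their estimator
applies a sharpened form of the composite test of Carpentier \cite{carpentier} along a grid of
regularities and takes the median of the local outcomes. Cai and Wei \cite{caiwei} later found
the exact cost of adaptation in $L_2$, which is of order $m^3$ bits in total. They use a
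conditional strong data processing inequality for the lower bound, and local thresholding with a
multi-stage coding scheme for the upper bound. A second round of communication enlarges the range
of adaptation \cite{kal}.

In this paper we prove the three statements above using only Gaussian moment computations and
the inequalities of Jensen, Cauchy--Schwarz, Markov and Pinsker. The results come out slightly
stronger than in \cite{svz}. We keep the logarithmic factor in the communication cost that is
present there, and which Cai and Wei remove.

For the negative results we ask how much the messages change when one of the $d$ wavelet
coefficients on a given level is perturbed. Lemma~\ref{lem:perturb} bounds the average change in
terms of $E(\hat B\wedge d)$, where $\hat B$ is the length of a message. The expectation is taken
under the \emph{unperturbed} signal only. Applied at the zero function, the lemma gives the
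$L_\infty$-result at once. Applied at the vertices of a hypercube it gives the $L_2$-result,
because the truncation at $d$ lets us pass from the hypercube to the zero function by the
Cauchy--Schwarz inequality. No entropy or mutual information is needed.

For the positive result, a machine sends a resolution level when its observed energy exceeds a
threshold, and the central machine averages over \emph{all} machines, counting silence as zero.
If a level is sent with probability $\pi$, this average does as well as an estimator that keeps
the level with probability $\pi$ and discards it otherwise. The machines therefore need not agree
with each other, nobody estimates $s$, and a fourth moment bound replaces the exponential
inequalities.

Several ingredients are taken from earlier work. The comparison of the zero function with a
hypercube, and the splitting of the local data by added noise, are from \cite{svz}. The second
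moment computation for the hypercube is Ingster's, see \cite{ingster}. Selecting resolution
levels locally by their energy is the idea of the thresholding procedure in \cite{caiwei}.
For messages of fixed length, Han, \"Ozg\"ur and Weissman \cite{han} combine Assouad's method
with a linearization of the likelihood ratio, see also \cite{acharya}, and
Lemma~\ref{lem:string} is a variable-length form of a Fisher information bound of Barnes, Han and
\"Ozg\"ur \cite{barnes}. What we add is the truncated variable-length inequality, its use for
both risks, and the zero-filled average.

Section~\ref{sec:main} describes the model and states the results. They are proved in
Section~\ref{sec:proofs}, with the help of three lemmas that are proved in
Section~\ref{sec:lemmas}. The appendix fixes our wavelet conventions. We do not revisit the
auxiliary results of \cite{svz} on non-adaptive rates and on self-similar signals, and we do not
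use them.

\subsection{Notations}
We write $a_n\lesssim b_n$ if $a_n\le Cb_n$ for all large $n$, with $C$ depending only on fixed
parameters such as $s_1,s_2,p,L$ and on the constants in the hypotheses. If also
$b_n\lesssim a_n$, we write $a_n\asymp b_n$. The Euclidean norm is $\|\cdot\|$, the length of a
binary string $y$ is $l(y)$, and $\log$ and $\ln$ are the binary and natural logarithms. The
Kullback--Leibler divergence is $K(Q'\|Q)=\int\ln(dQ'/dQ)\,dQ'$. Theorem numbers in \cite{svz}
refer to the arXiv version of March 2020.

\section{Main results}\label{sec:main}

Machine $i\in\{1,\dots,m\}$ observes
\[
dX^{(i)}_t=f_0(t)\,dt+\sigma\,dW^{(i)}_t,\qquad t\in[0,1],\qquad \sigma^2=m/n,
\]
where the $W^{(i)}$ are independent Brownian motions. In a \emph{distributed method}, machine $i$
computes a finite binary string $Y^{(i)}$ from $X^{(i)}$, possibly with private randomization,
and the estimator $\hat f$ is a measurable function of $Y=(Y^{(1)},\dots,Y^{(m)})$. We put
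$\hat B^{(i)}=l(Y^{(i)})$. The signal belongs to one of the Besov balls $B^s_{2,\infty}(L)$ or
$B^s_{\infty,\infty}(L)$ of Appendix~\ref{sec:wavelets}, with $L>0$ fixed. The symbol $E_0$
denotes expectation under $f_0=0$.

\subsection{Adaptation in $L_2$}

We begin with the negative result. Above the threshold, a method that is economical at the zero
function loses a polynomial factor in the risk.

\begin{theorem}\label{thm:neg2}
Let $m=n^p$ with $p\in(0,1/2)$, and let $s_2>s_1>1/(4p)-1/2$. There is an $\eps>0$, depending
only on $s_1,s_2,p$, such that every distributed method with
\begin{equation}\label{eq:budget}
\max_i E_0\hat B^{(i)}\lesssim n^{\frac1{1+2s_2}+\eps}
\end{equation}
satisfies
\[
\sup_{f_0\in B^{s_1}_{2,\infty}(L)}E_{f_0}\|\hat f-f_0\|_2^2\gtrsim n^{-\frac{2s_1}{1+2s_1}+2\eps}.
\]
\end{theorem}

\begin{proof}
See Section~\ref{sec:neg2}.
\end{proof}

The zero function lies in $B^{s_2}_{2,\infty}(L)$. Hence, for $\eps_1,\eps_2\in(0,\eps)$, no
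method has expected message lengths $O(n^{1/(1+2s)+\eps_1})$ and squared risk
$O(n^{-2s/(1+2s)+\eps_2})$ uniformly over $B^s_{2,\infty}(L)$ for both $s=s_1$ and $s=s_2$. This
is Theorem~2.4 of \cite{svz}, without the almost sure bound on $\hat B^{(i)}$ that is assumed
there.

In the other direction, adaptation is possible up to and including the threshold.

\begin{theorem}\label{thm:pos}
Let $0<s_1<s_2$ and $m^2\le n^{1/(1+2s_2)}$. There is a distributed method such that
$\hat B^{(i)}\le n^{1/(1+2s_1)}\log n$ for all $i$ and, uniformly in $s\in[s_1,s_2]$ and
$f_0\in B^s_{2,\infty}(L)$,
\[
\max_i E_{f_0}\hat B^{(i)}\lesssim n^{\frac1{1+2s}}\log n
\qquad\text{and}\qquad
E_{f_0}\|\hat f-f_0\|_2^2\lesssim n^{-\frac{2s}{1+2s}}.
\]
\end{theorem}

\begin{proof}
See Section~\ref{sec:pos}.
\end{proof}

For $m=n^p$ the condition on $m$ reads $s_2\le 1/(4p)-1/2$. So the theorem contains both
Theorem~2.5 and Corollary~2.6 of \cite{svz}. It does not need their assumption $m\ge5\log n$, and
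it covers the whole interval $[s_1,s_2]$ also when $s_2$ equals the threshold.

\begin{corollary}
Let $m=n^p$ with $p\in(0,1/2)$, and let $0<s_1<s_2$. A method with the properties in
Theorem~\ref{thm:pos} exists if and only if $(2+4s_2)\log m\le\log n$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:pos}. If the inequality fails, choose $s\in(s_1,s_2)$ with
$s>1/(4p)-1/2$ and apply Theorem~\ref{thm:neg2} to the pair $s<s_2$.
\end{proof}

\subsection{Adaptation in $L_\infty$}

For the supremum norm, missing a single wavelet coefficient is already costly, and the negative
result holds at all regularities.

\begin{theorem}\label{thm:neginf}
Let $m=n^p$ with $p\in(0,1)$, and let $0<s_1<s_2$. There is an $\eps>0$, depending only on
$s_1,s_2,p$, such that every distributed method obeying \eqref{eq:budget} satisfies
\[
\sup_{f_0\in B^{s_1}_{\infty,\infty}(L)}E_{f_0}\|\hat f-f_0\|_\infty\gtrsim n^{-\frac{s_1}{1+2s_1}+\eps}.
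\]
\end{theorem}

\begin{proof}
See Section~\ref{sec:neginf}.
\end{proof}

For $\eps_2<\eps$ the right-hand side is of larger order than
$(n/\log n)^{-s_1/(1+2s_1)+\eps_2}$. We thus obtain Theorem~2.7 of \cite{svz}, again with no
almost sure bound on the message lengths.

\section{Proofs for the adaptation results}\label{sec:proofs}

We use the sequence form of the model. On level $j\ge0$, machine $i$ observes the vector
\[
X^{(i)}_j=f_{0,j}+\sigma Z^{(i)}_j\in\mathbb R^{2^j},
\]
where $f_{0,j}$ collects the wavelet coefficients of $f_0$ on that level and the $Z^{(i)}_j$ are
independent standard Gaussian vectors. Let $Q_f$ be the law of $Y$ when $f_0=f$. By Pinsker's
inequality \cite[Lemma~2.5]{tsybakov}, for every set $A$ of values of $Y$ and all signals $f,g$,
\begin{equation}\label{eq:pinsker}
Q_f(A)+Q_g(A^c)\ge1-\sqrt{K(Q_g\|Q_f)/2}.
\end{equation}

The two negative results share their parameters. Put $\alpha_\ell=1/(1+2s_\ell)$ and take
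$\eta>0$ such that
\[
4\eta<\alpha_1-\alpha_2\qquad\text{and}\qquad 2\eta<p.
\]
Let $\eps=\eta s_1/(1+2s_1)$ and $\delta^2=n^{\eta-1}$. Let $d=2^j$ be the largest power of two
with $d^{s_1+1/2}\delta<L$. Then
\begin{equation}\label{eq:size}
d\asymp n^{(1-\eta)\alpha_1},\qquad \sqrt d\,\delta\asymp n^{-\frac{s_1}{1+2s_1}+\eps}.
\end{equation}
Write $B=1+\max_iE_0\hat B^{(i)}$. Since $\eps<\eta$ and $\alpha_1<1$, assumption
\eqref{eq:budget} gives $B/d\lesssim n^{\alpha_2-\alpha_1+2\eta}$. As $n\delta^2=n^\eta$, it
follows that
\begin{equation}\label{eq:small}
\kappa_n:=n\delta^2\sqrt{B/d}+\frac{(n\delta^2)^2}{m}\longrightarrow0.
\end{equation}
In particular $2\delta\le\sigma$ and $1\le B\le d$ for large $n$.

\subsection{Proof of Theorem \ref{thm:neg2}}\label{sec:neg2}

The assumption on $s_1$ says that $\alpha_1<2p$, so we may also require $2\eta<2p-\alpha_1$. Then
$d\delta^4/\sigma^4=d\,n^{2\eta-2p}\to0$. For $v\in\{-1,1\}^d$ consider
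\[
f_v=\delta\sum_{k=1}^dv_k\psi_{jk}\in B^{s_1}_{2,\infty}(L),
\]
and let $V,V'$ be independent and uniform on $\{-1,1\}^d$.

We first show that the messages are short on average over the hypercube. Fix a machine $i$. Let
$\Lambda_v=\exp\{(\delta\langle v,X^{(i)}_j\rangle-d\delta^2/2)/\sigma^2\}$ be its likelihood
ratio of $f_v$ against $0$, and let $\Lambda=E_V\Lambda_V$. For large $n$,
\[
E_0\Lambda^2=E\,e^{\delta^2\langle V,V'\rangle/\sigma^2}=\cosh^d(\delta^2/\sigma^2)
\le e^{d\delta^4/(2\sigma^4)}\le2.
\]
By the Cauchy--Schwarz inequality and $(\hat B^{(i)}\wedge d)^2\le d\hat B^{(i)}$,
\[
E_VE_{f_V}(\hat B^{(i)}\wedge d)=E_0\big[\Lambda\,(\hat B^{(i)}\wedge d)\big]\le\sqrt{2dB}.
\]
Let $v^k$ be $v$ with its $k$th sign reversed. Apply Lemma~\ref{lem:perturb} with $f=f_v$ and
$t_k=-2\delta v_k$, and average over $v$. The last display and \eqref{eq:small} give
\[
\bar K:=\frac1d\sum_{k=1}^dE_VK(Q_{f_{V^k}}\|Q_{f_V})\lesssim\kappa_n\longrightarrow0.
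\]

We finish with Assouad's argument. Let $\hat v_k\in\{-1,1\}$ be the sign of
$\langle\hat f,\psi_{jk}\rangle$, and put $e_k(v)=Q_{f_v}(\hat v_k\ne v_k)$. By
\eqref{eq:pinsker},
\[
e_k(v)+e_k(v^k)\ge1-\sqrt{K(Q_{f_{v^k}}\|Q_{f_v})/2}.
\]
Every wrong sign contributes at least $\delta^2$ to $\|\hat f-f_v\|_2^2$. Averaging over $v$ and
$k$, and using the concavity of the square root, we get
\[
E_VE_{f_V}\|\hat f-f_V\|_2^2\ge\delta^2\sum_{k=1}^dE_Ve_k(V)
\ge\frac{d\delta^2}2\Big(1-\sqrt{\bar K/2}\Big).
\]
The theorem now follows from \eqref{eq:size}.\qed

\subsection{Proof of Theorem \ref{thm:pos}}\label{sec:pos}

\paragraph{The method.}
We may assume that $n$ is large. Let $J$ be the largest integer with
$2^{J+2}\le n^{1/(1+2s_1)}$. For $x\in\mathbb R$ let $[x]$ be a nearest point of the grid
$n^{-1/2}\mathbb Z\cap[-L-1,L+1]$; vectors are rounded coordinatewise. A grid point can be
written with $\lfloor\log n\rfloor$ bits.

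For each $j\le J$, machine $i$ draws a standard Gaussian vector $\tilde Z^{(i)}_j$ and forms
\[
U^{(i)}_j=X^{(i)}_j+\sigma\tilde Z^{(i)}_j,\qquad V^{(i)}_j=X^{(i)}_j-\sigma\tilde Z^{(i)}_j.
\]
These are independent $N(f_{0,j},2\sigma^2I)$ vectors. The machine sends the bit
\[
\xi^{(i)}_j=1\big\{\|U^{(i)}_j\|^2>(2m+1)2^j/n\big\},
\]
followed by $[V^{(i)}_j]$ if $\xi^{(i)}_j=1$. The estimator has wavelet coefficients
\[
\hat f_j=\frac1m\sum_{i=1}^m\xi^{(i)}_j[V^{(i)}_j]\quad\text{for }j\le J,
\qquad \hat f_j=0\quad\text{for }j>J.
\]
By construction $\hat B^{(i)}\le J+1+2^{J+1}\log n\le n^{1/(1+2s_1)}\log n$.

\paragraph{Reduction to two sums.}
Fix $s\in[s_1,s_2]$ and $f_0\in B^s_{2,\infty}(L)$, and put $N=n^{1/(1+2s)}$, so that
$m^2\le N\le n$ and $N^{-2s}=N/n$. Let $r_j=\|f_{0,j}\|^2\le L^22^{-2js}$. Let
$\pi_j=P_{f_0}(\xi^{(i)}_j=1)$ for $j\le J$, and $\pi_j=0$ for $j>J$. Then
\begin{equation}\label{eq:bits}
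E_{f_0}\hat B^{(i)}\le\Big(1+\sum_j\pi_j2^j\Big)\log n.
\end{equation}
For $j\le J$ write $\bar\xi_j=m^{-1}\sum_i\xi^{(i)}_j$ and decompose
\[
\hat f_j-f_{0,j}=-(1-\bar\xi_j)f_{0,j}
+\frac1m\sum_i\xi^{(i)}_j\big(V^{(i)}_j-f_{0,j}\big)
+\frac1m\sum_i\xi^{(i)}_j\big([V^{(i)}_j]-V^{(i)}_j\big).
\]
The first term has mean squared norm at most $(1-\pi_j)r_j$, because $0\le1-\bar\xi_j\le1$. The
$\xi$'s are independent of the $V$'s, so the second has mean squared norm $2\pi_j2^j/n$. For the
third, consider a coordinate $x=\theta+w$ of $V^{(i)}_j$, where $|\theta|\le L$ and
$w\sim N(0,2m/n)$. We have
\[
|[x]-x|\le n^{-1/2}+(|w|-1)_+\le n^{-1/2}+w^2,\qquad Ew^4=12m^2/n^2\le12/n.
\]
By convexity and independence, the third term has mean squared norm at most $26\pi_j2^j/n$.
Summing over all levels gives
\begin{equation}\label{eq:risk}
E_{f_0}\|\hat f-f_0\|_2^2\lesssim\sum_j(1-\pi_j)r_j+\frac1n\sum_j\pi_j2^j.
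\end{equation}

\paragraph{Bounds for the sums.}
If $2^j\le N/4$ then $j\le J$, and Lemma~\ref{lem:test}(i) applies. Hence
\[
\sum_j(1-\pi_j)r_j\lesssim\sum_{2^j\le N/4}\frac{2^j+m2^{j/2}}n+\sum_{2^j>N/4}2^{-2js}
\lesssim\frac{N+m\sqrt N}n+N^{-2s}\lesssim\frac Nn.
\]
Let $C=1\vee2L^2$. If $2^j>CN$ then $2^{j(1+2s)}\ge2L^2n$, so $r_j\le2^j/(2n)$. By
Lemma~\ref{lem:test}(ii),
\[
\sum_j\pi_j2^j\lesssim\sum_{2^j\le CN}2^j+\sum_{2^j>CN}m^42^{-j}\lesssim N+\frac{m^4}N\lesssim N.
\]
The constants depend only on $s_1,s_2,L$. Substituting in \eqref{eq:bits} and \eqref{eq:risk}
completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:neginf}}\label{sec:neginf}

Apply Lemma~\ref{lem:perturb} with $f=0$ and $t_k=\delta$. By \eqref{eq:small},
\[
\frac1d\sum_{k=1}^dK(Q_{\delta\psi_{jk}}\|Q_0)\lesssim n\delta^2\frac Bd+\frac{(n\delta^2)^2}m
\lesssim\kappa_n\longrightarrow0.
\]
For large $n$ we can therefore choose $k$ such that $g=\delta\psi_{jk}$ satisfies
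$K(Q_g\|Q_0)\le1/2$. Both $0$ and $g$ lie in $B^{s_1}_{\infty,\infty}(L)$. Let
$A=\{\|\hat f\|_\infty\ge\|g\|_\infty/2\}$. The estimation error is at least $\|g\|_\infty/2$ on
$A$ if $f_0=0$, and on $A^c$ if $f_0=g$. So \eqref{eq:pinsker} and \eqref{eq:supnorm} yield
\[
E_0\|\hat f\|_\infty+E_g\|\hat f-g\|_\infty\ge\|g\|_\infty/4\gtrsim\sqrt d\,\delta,
\]
and \eqref{eq:size} gives the claim.\qed

\section{Technical lemmas}\label{sec:lemmas}

The first lemma limits how well a Gaussian vector can be predicted from a short string. The
string need not come from a prefix code.

\begin{lemma}\label{lem:string}
Let $Z\sim N(0,I_d)$, and let $Y$ be a random finite binary string on the same probability space.
Then
\[
E\|E(Z\given Y)\|^2\le4E\big(l(Y)\wedge d\big)+7.
\]
\end{lemma}

\begin{proof}
Let $y$ have probability $q>0$ and put $u=E(Z\given Y=y)$. By Jensen's inequality,
\[
qe^{\|u\|^2}\le E\big[e^{\langle u,Z\rangle}1_{\{Y=y\}}\big]\le e^{\|u\|^2/2},
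\]
so that $qe^{\|u\|^2/4}\le1$. For $S=\|E(Z\given Y)\|^2/4$ this gives the first of the bounds
\[
Ee^{S-l(Y)}\le\sum_ye^{-l(y)}=\sum_{r\ge0}(2/e)^r<4,\qquad
Ee^{S-d}\le e^{-d}Ee^{\|Z\|^2/4}=(\sqrt2/e)^d<1,
\]
and the second is Jensen's inequality again. Adding them, $Ee^{S-(l(Y)\wedge d)}<5$. Hence
$ES\le E(l(Y)\wedge d)+\ln5$, and $4\ln5<7$.
\end{proof}

The next lemma is the inequality behind both negative results.

\begin{lemma}\label{lem:perturb}
Let $f\in L_2[0,1]$, $d=2^j$ and $|t_1|=\dots=|t_d|=t\le\sigma$. For every distributed method,
\[
\frac1d\sum_{k=1}^dK(Q_{f+t_k\psi_{jk}}\|Q_f)
\le\frac{2nt^2}d\Big(7+\frac4m\sum_{i=1}^mE_f(\hat B^{(i)}\wedge d)\Big)+\frac{2n^2t^4}m.
\]
\end{lemma}

\begin{proof}
Fix a machine $i$. Let $Q^{(i)}_f$ be the law of its message, and write $(Z_1,\dots,Z_d)$ for
its noise vector $Z^{(i)}_j$ under $f$. Put $a_k=t_k/\sigma$ and $a=t/\sigma\le1$. The local
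likelihood ratio of $f+t_k\psi_{jk}$ against $f$ is
\[
e^{a_kZ_k-a^2/2}=1+a_kZ_k+R_k,\qquad\text{where}\qquad E_fR_k^2=e^{a^2}-1-a^2\le a^4.
\]
The likelihood ratio $\rho_k$ of the message is its conditional expectation given $Y^{(i)}$.
Since $\ln x\le x-1$ and $E_f\rho_k=1$,
\[
K(Q^{(i)}_{f+t_k\psi_{jk}}\|Q^{(i)}_f)=E_f\rho_k\ln\rho_k\le E_f(\rho_k-1)^2
\le2a^2E_f\big[E_f(Z_k\given Y^{(i)})^2\big]+2a^4.
\]
By Lemma~\ref{lem:string}, the sum over $k$ is at most
$2a^2\{4E_f(\hat B^{(i)}\wedge d)+7\}+2da^4$. The messages are independent under every signal, so
the divergences add over $i$. It remains to divide by $d$ and substitute $a^2=nt^2/m$.
\end{proof}

The last lemma controls the two kinds of error of the local threshold rule.

\begin{lemma}\label{lem:test}
Let $U\sim N(\theta,(2m/n)I_D)$, $r=\|\theta\|^2$ and $\pi=P(\|U\|^2>(2m+1)D/n)$. With absolute
constants,
\begin{itemize}
\item[(i)] $(1-\pi)r\lesssim(D+m\sqrt D)/n$;
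\item[(ii)] $\pi\lesssim m^4/D^2$ if $r\le D/(2n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\tau^2=2m/n$ and $T=\|U\|^2-\tau^2D$, so that $\pi=P(T>D/n)$. Writing $U=\theta+\tau Z$, we
have $T-r=2\tau\langle\theta,Z\rangle+\tau^2(\|Z\|^2-D)$. Since
$E\langle\theta,Z\rangle^4=3r^2$ and $E(\|Z\|^2-D)^4=12D^2+48D$,
\begin{equation}\label{eq:fourth}
E(T-r)^4\lesssim(m/n)^2r^2+(m/n)^4D^2.
\end{equation}
For (i), let $h=m\sqrt D/n$. The claim is trivial unless $r\ge2D/n$ and $r\ge h$. In that case
Markov's inequality and \eqref{eq:fourth} give
\[
1-\pi\le P(|T-r|\ge r/2)\lesssim(h/r)^2+(h/r)^4\le2h/r.
\]
For (ii), in the same way, $\pi\le P(|T-r|\ge D/(2n))\lesssim(m^2+m^4)/D^2$.
\end{proof}

\appendix
\section{Definitions and notations for wavelets}\label{sec:wavelets}

Let $\{\psi_{jk}:j\ge0,\ 1\le k\le2^j\}$ be a sufficiently regular orthonormal wavelet basis of
$L_2[0,1]$ of Cohen--Daubechies--Vial type \cite{cdv}. As in \cite{svz}, the notation suppresses
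the finitely many scaling functions. If they are listed separately, every machine can always send
their rounded coefficients, which adds $O(\log n)$ bits and $O(1/n)$ risk in
Section~\ref{sec:pos}. With $f_{jk}=\langle f,\psi_{jk}\rangle$ and $f_j=(f_{jk})_k$, the Besov
balls are
\[
B^s_{2,\infty}(L)=\Big\{f:\sup_j2^{js}\|f_j\|<L\Big\},\qquad
B^s_{\infty,\infty}(L)=\Big\{f:\sup_{j,k}2^{j(s+1/2)}|f_{jk}|<L\Big\}.
\]
Apart from orthonormality we use one property of the basis. The function $\psi_{jk}$ has unit
$L_2$-norm and is supported on an interval of length $O(2^{-j})$, and therefore
\begin{equation}\label{eq:supnorm}
\|\psi_{jk}\|_\infty\gtrsim2^{j/2}.
\end{equation}

\end{document}
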